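# A spectral-gap proof that the ranks of a character of a finite classical group agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that the $U$-rank of an irreducible character of a finite classical group equals its theta rank when the latter is at most the Witt index, and he identified the parabolic asymptotic rank with the theta rank. We give a short proof, uniform for symplectic, orthogonal and unitary groups in odd characteristic, which yields both parts of the Gurevich–Howe rank conjecture. We attach a partial intertwining operator to each maximal isotropic subspace, and an elementary eigenvalue bound shows that the sum of these operators is nonzero. No classification of characters is needed.

## 1. Introduction

### Definitions

Let $q$ be a power of an odd prime $p$. Let $V$ be a nondegenerate symplectic or orthogonal space over $E=\mathbb F_q$, or a nondegenerate Hermitian space over $E=\mathbb F_{q^2}$. Put $Q=|E|\ge3$. Let $G=G(V)$ be the isometry group and $n$ the Witt index. "Isotropic" means totally isotropic. Representations are complex and unitary.

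A *partner form* is a symmetric, alternating or skew-Hermitian form, according as $V$ is symplectic, orthogonal or Hermitian. If $W$ carries a nondegenerate partner form, then $\operatorname{Hom}_E(W,V)$ is a symplectic space over $\mathbb F_q$. We write $\omega_W^V$ for the restriction of its Weil representation to $G$.

A *twist* is a linear character of $G$, required to be trivial if $G$ is symplectic.

For isotropic $A\subseteq V$, let $Z_A$ be the group of isometries fixing $A^\perp$ pointwise. It is abelian. The trace pairing identifies its characters with the partner forms on $A$, compatibly with conjugation and with restriction to subspaces of $A$.

Let $V^{(m)}$ be the orthogonal sum of $V$ and $m$ hyperbolic planes. For $\rho\in\operatorname{Irr}G$ and a character $\lambda$ of $E^\times$, let $I_m(\rho,\lambda)$ be the parabolic induction of $\rho\otimes\lambda^{\otimes m}$ from $G\times(E^\times)^m$ to $G(V^{(m)})$.

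There are four ranks attached to $\rho$ [GH, Pan].

* The *$U$-rank* $\operatorname{rk}_U\rho$ is the largest rank of a form occurring in $\rho|_{Z_X}$, where $X$ is maximal isotropic.
* The *theta rank*, or tensor rank, $\operatorname{rk}_\Theta\rho$ is the least $\dim W$ such that $\rho$ occurs in $\chi\otimes\omega_W^V$ for some twist $\chi$.
* The *asymptotic rank* $\operatorname{rk}_{\rm as}\rho$ is the least $k$ such that, for all large $m$, $\rho$ occurs in the restriction of an irreducible representation of $G(V^{(m)})$ of $U$-rank at most $k$.
* The *parabolic asymptotic rank* $\operatorname{rk}_{\rm par}\rho$ is the least $k$ such that, for all large $m$, some $I_m(\rho,\lambda)$ has a constituent of $U$-rank at most $k$.

The largest rank of a partner form on $X$ is $n^*=n$, except in the orthogonal case, where it is $n^*=2\lfloor n/2\rfloor$. One says that $\rho$ has *low $U$-rank* if $\operatorname{rk}_U\rho<n^*$.

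### Results

**Theorem A.** *For every $\rho\in\operatorname{Irr}G$, we have $\operatorname{rk}_U\rho=\min(\operatorname{rk}_\Theta\rho,\,n^*)$.*

**Theorem B.** *For every $\rho\in\operatorname{Irr}G$, we have $\operatorname{rk}_{\rm as}\rho=\operatorname{rk}_{\rm par}\rho=\operatorname{rk}_\Theta\rho$.*

Theta ranks of orthogonal groups are even, so these theorems contain the two main results of [Pan]:

* **(P1)** If $\operatorname{rk}_\Theta\rho\le n$, then all four ranks agree.
* **(P2)** $\operatorname{rk}_{\rm par}\rho=\operatorname{rk}_\Theta\rho$ for every $\rho$.

They also contain the full Gurevich–Howe conjecture as stated in [Pan]: $\operatorname{rk}_{\rm as}=\operatorname{rk}_\Theta$ always, and $\operatorname{rk}_U=\operatorname{rk}_\Theta$ in low $U$-rank.

One normalization in [Pan] needs correction. Pan defines $\operatorname{rk}_{\rm par}$ with $\lambda=1$, and in his proof allows $\rho$ to be twisted first. With that convention (P2) is false for symplectic characters of odd theta rank, which need the quadratic character $\lambda$. In §5 we show this, and we prove (P2) with that convention in every other case.

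### Previous work

Gurevich and Howe [GH] formulated the conjecture, constructed the $\eta$-correspondence, and proved that asymptotic and tensor rank agree for $\mathrm{GL}_n$.

Pan's proofs use Lusztig's classification, Pan's explicit description of the theta correspondence, and his identification of the $\eta$-correspondence within it. He also obtains $\operatorname{rk}_U=\operatorname{rk}_\Theta$ when $\operatorname{rk}_U\le n/2$.

For symplectic groups two further proofs are known. Montealegre-Mora and Gross [MG] describe the rank-deficient subrepresentations of $\omega_W^V$ for $\dim W\le n$, using Fourier analysis and quantum codes. This gives $\operatorname{rk}_U=\operatorname{rk}_\Theta$ when $\operatorname{rk}_\Theta\le n$. Kriz [Kr] proves the equality for every low $U$-rank, as an application of a three-paper computation of the theta correspondence in Lusztig's parameters. She credits similar results in type A to Guralnick, Larsen and Tiep [GLT1], and in types B and D to Larsen and Tiep.

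### What is new

The contribution is the proof, and I claim no priority for the statements in individual families. One argument covers all three families, all odd $q$ and the whole low-rank range. Its inputs are Witt's theorem, the usual generators of classical groups, and the formulas defining the Weil representation. It uses no theorem about the decomposition of $\omega_W^V$.

Step 1 of §4 is the classical rank argument of Howe [Ho] and Li [Li]. The spectrum in §3 is also classical [BCN, §9.4], and we rederive what we need. Obtaining an invariant vector from an almost invariant one is the idea behind Kazhdan's property (T). The new step is to construct almost invariant intertwiners to which that idea applies.

Pan's proof passes through a formula for the theta rank in Lusztig's parameters. We do not need this formula, but §6 recovers it from Theorem A.

## 2. Standard facts

**Generators** [Ta, Chapters 8, 10, 11]. Let $G^+$ be $\mathrm{Sp}(V)$, $\Omega(V)$ or $\mathrm{SU}(V)$. The twists are the characters of the abelian group $G/G^+$. They factor through the determinant and, in the orthogonal case, the spinor norm. Hence they are trivial on $p$-elements, and they extend from $G(V')$ to $G(V)$ for nondegenerate $V'\subseteq V$. Generation by long root elements gives:

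* **(G)** If $X$ is maximal isotropic and $n^*>0$, the conjugates of $Z_X$ generate $G^+$.

**The mixed Schrödinger model** [Gé, §2; MVW, Chapter 2]. For isotropic $A$, choose a decomposition $V=(A\oplus A^*)\perp V_A$ with $A^*$ isotropic. The stabilizer of $A$ is $(\mathrm{GL}(A)\times G(V_A))\ltimes N_A$, and $Z_A$ is central in the unipotent radical $N_A$.

Decompose $\omega=\omega_W^V$ under the abelian subgroup $\operatorname{Hom}(W,A)$ of the Heisenberg group. This gives an orthogonal sum
$$\omega=\bigoplus_{t\in\operatorname{Hom}(A,W)}\omega_t,\qquad \dim\omega_t=Q^{\dim V_A\cdot\dim W/2},$$
with the following properties. Here $\nu$ is the quadratic character of $E^\times$.

* **(W1)** For $g\in G$ we have $g\omega_t=\omega_{tg^{-1}}$, where $tg^{-1}$ is defined on $gA$. If $B\subseteq A$ and $f\in\operatorname{Hom}(B,W)$, then $\omega_f=\bigoplus_{t|_B=f}\omega_t$.
* **(W2)** $Z_A$ acts on $\omega_t$ by the pullback under $t$ of the form on $W$. If $t$ is bijective, $\omega_t$ is the unique irreducible representation of $N_A$ on which $Z_A$ acts by this character (Stone–von Neumann). If $t=0$, then $N_A$ acts trivially on $\omega_t$.
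* **(W3)** $G(V_A)$ acts on each $\omega_t$ as $\omega_W^{V_A}$. An element $a\in\mathrm{GL}(A)$ with $ta=t$ acts on $\omega_t$ by the scalar $\nu(\det a)^{\dim W}$.

## 3. A spectral gap

Assume $n\ge1$. Let $\mathcal X$ and $\mathcal A$ be the sets of isotropic subspaces of dimensions $n$ and $n-1$. We write $\mathbb E$ for a uniform average.

**Lemma 1.** *Let $F$ be a function from $\mathcal X$ to a Hilbert space with $\sum_XF(X)=0$. For $A\in\mathcal A$, let $\overline F(A)$ be the mean of $F(X)$ over all $X\supset A$. Then*
$$\mathbb E_A\|\overline F(A)\|^2\le\tfrac23\,\mathbb E_X\|F(X)\|^2 .$$

*Proof.* Taking coordinates, we may assume that $F$ is scalar valued. Put $[j]=(Q^j-1)/(Q-1)$. Each $X$ contains $[n]$ members of $\mathcal A$. Each $A$ lies in the same number $d$ of members of $\mathcal X$, and $d\ge2$ because $A^\perp/A$ contains a hyperbolic plane.

Starting from $X$, choose a random hyperplane $A\subset X$ and then a random $X'\in\mathcal X$ containing $A$. The averaging operator $K$ of this walk is self-adjoint, and $\langle KF,F\rangle=\mathbb E_A|\overline F(A)|^2$. It suffices to show that its eigenvalues on functions modulo constants are at most $2/3$.

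For isotropic $S$, let $1_S$ be the indicator function of $\{X:S\subseteq X\}$. Then $K1_S(X)$ is the probability that $S\subseteq X'$. Let $j=\dim S\ge1$. There are three cases.

* If $S\subseteq X$, we need $S\subseteq A$ or $X'=X$. The probability is
$$a_j=1-\Bigl(1-\frac{[n-j]}{[n]}\Bigr)\Bigl(1-\frac1d\Bigr)\le1-\frac23\cdot\frac12=\frac23 .$$
* If $\dim(S\cap X)=j-1$, we need $A=X\cap S^\perp$ and $X'=A+S$. The probability is $b=1/(d[n])$.
* Otherwise the probability is $0$.

In these cases $X$ contains respectively $[j]$, $1$ and $0$ hyperplanes $S'$ of $S$. Hence
$$K1_S=(a_j-b[j])\,1_S+b\sum_{S'}1_{S'} .$$
Let $\mathcal F_j$ be the span of the $1_S$ with $\dim S\le j$. Then $\mathcal F_0$ consists of the constants and $\mathcal F_n$ of all functions. On $\mathcal F_j/\mathcal F_{j-1}$, the operator $K$ is the scalar $a_j-b[j]\le2/3$. ∎

## 4. Proof of Theorem A

By (W2), $\operatorname{rk}_U\rho\le\min(\operatorname{rk}_\Theta\rho,n^*)$. It remains to prove the following.

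**Proposition 2.** *If $k=\operatorname{rk}_U\rho<n^*$, then a twist of $\rho$ occurs in $\omega_W^V$ for some $W$ of dimension $k$.*

*Proof.* Fix $X_0\in\mathcal X$ and a form $\beta$ of rank $k$ on $X_0$ whose $Z_{X_0}$-eigenspace $\rho_\beta$ is nonzero. Let $R$ be the radical of $\beta$. Then $\dim R\ge1$, and $\dim R\ge2$ in the orthogonal case.

Give $W=X_0/R$ the form induced by $\beta$, and put $\omega=\omega_W^V$. Let $t_0:X_0\to W$ be the projection. Write $X_0=B\oplus R$ and put $f_0=t_0|_B$. Choose a dual isotropic space $X_0^*=B^*\oplus R^*$, so that $R$ is maximal isotropic in $V'=(B\oplus B^*)^\perp$. The pointwise stabilizer of $B$ is $H=G(V')\ltimes N_B$.

**Step 1. After twisting $\rho$, there is an $H$-equivariant isometric embedding $T:\omega_{f_0}\to\rho$.**

Put $M=\operatorname{Hom}_{N_B}(\omega_{f_0},\rho)$. The group $H$ acts on $M$ through $G(V')$. By (W2), evaluation identifies the $H$-module $M\otimes\omega_{f_0}$ with the $\beta|_B$-eigenspace of $Z_B$ in $\rho$. This eigenspace contains $\rho_\beta$, so $M\ne0$.

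The subgroup $Z_{X_0}\subseteq H$ has image $Z_R$ in $G(V')$. Suppose that $Z_R$ acts on some nonzero $v\in M$ by a form $\gamma\ne0$. Then $Z_{X_0}$ acts on $v\otimes\omega_{t_0}$ by the form $\beta|_B\oplus\gamma$. Its rank exceeds $k$, which is impossible.

So $Z_R$ acts trivially on $M$, and by (G) so does $G(V')^+$. Thus $M$ contains an eigenvector $T$ for $G(V')$ whose eigencharacter is a twist. Extend that twist to $G$ and multiply $\rho$ by its inverse. Now $T$ is $H$-equivariant. By Schur's lemma we may rescale it to be isometric.

**Step 2. Let $L\cong\operatorname{Hom}(W,R)$ be the subgroup of $\mathrm{GL}(X_0)$ acting trivially on $R$ and on $X_0/R$. Then $\ell T\ell^{-1}=T$ on $\omega_{t_0}$ for all $\ell\in L$.**

By (W3), $L$ acts trivially on $\omega_{t_0}$. It preserves $\rho_\beta$, which contains $T\omega_{t_0}$. So it suffices to show that $L$ acts trivially on $\rho_\beta$.

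Suppose that $t:X_0\to W$ extends $f_0$ and pulls the form on $W$ back to $\beta$. Then $t(R)$ is orthogonal to $t(B)=W$, so $t=t_0$. Since $Z_{X_0}$ acts trivially on $M$, (W1) and (W2) give
$$\rho_\beta=M\otimes\omega_{t_0}.$$

Choose $a\in\mathrm{GL}(R)\cap G(V')^+$ with $a-1$ invertible on $R$. In the symplectic and unitary cases take $a=-1$. In the orthogonal case take any element of $\mathrm{SL}(R)$ without eigenvalue $1$, which exists since $\dim R\ge2$.

This element acts trivially on $M$ and, by (W3), as a scalar on $\omega_{t_0}$. It therefore acts as a scalar on $\rho_\beta$, so every commutator $[a,\ell]$ acts trivially there. On $L\cong\operatorname{Hom}(W,R)$, the map $\ell\mapsto[a,\ell]$ is composition with $a-1$, so it is surjective. This proves Step 2.

**Step 3. An operator $T_X:\omega\to\rho$ for each $X\in\mathcal X$.**

Call a linear bijection from an isotropic subspace onto $W$ a *frame*. By Witt's theorem every frame has the form $f=f_0g^{-1}$, with the coset $gH$ uniquely determined. So
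$$T_f=gTg^{-1}:\omega_f\to\rho$$
is well defined and isometric, and $gT_fg^{-1}=T_{fg^{-1}}$ for all $g\in G$.

Let $t:X\to W$ be surjective. We claim that $T_f|_{\omega_t}$ is the same for all frames $f$ obtained by restricting $t$. By Witt's theorem we may assume $t=t_0$. The group $L$ is transitive on the complements of $R$ in $X_0$, so these frames are the $f_0\ell^{-1}$ with $\ell\in L$. The claim is now Step 2.

Define $T_X$ on $\omega_t$ to be this common restriction if $t:X\to W$ is surjective, and to be zero otherwise. Then $gT_Xg^{-1}=T_{gX}$, so
$$\sum_{X\in\mathcal X}T_X\in\operatorname{Hom}_G(\omega,\rho).$$

**Step 4. This sum is nonzero.**

For $A\in\mathcal A$, let $\Pi_A$ be the orthogonal projection of $\omega$ onto the sum of the $\omega_t$ with $t:A\to W$ surjective. Given such a $t$, restrict it to a frame $f$. Every extension of $t$ to any $X\supset A$ also restricts to $f$, so $T_X=T_f$ on $\omega_t$. Thus **$T_X\Pi_A$ is the same for all $X\supset A$.**

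Use the Hilbert–Schmidt norm on $\operatorname{Hom}(\omega,\rho)$. The spaces $\omega_t$ with $t:X\to W$ surjective have equal dimension, and $T_X$ is isometric on each. Therefore $\|T_X\Pi_A\|^2/\|T_X\|^2$ is the proportion of surjections $X\to W$ that remain surjective on $A$.

A surjection fails to do so exactly when its kernel lies in $A$. Each kernel lies in $[k]$ of the $[n]$ hyperplanes of $X$. By symmetry, and since $k<n$,
$$\frac{\|T_X\Pi_A\|^2}{\|T_X\|^2}=1-\frac{[k]}{[n]}>1-\frac1Q\ge\frac23 .$$

Let $\overline T_A$ be the mean of the $T_X$ with $X\supset A$. For each such $X$,
$$\|\overline T_A\|^2\ge\|\overline T_A\Pi_A\|^2=\|T_X\Pi_A\|^2>\tfrac23\|T_X\|^2 .$$
By Lemma 1, $\sum_XT_X\ne0$. Since $\rho$ is irreducible, it occurs in $\omega$. ∎

## 5. Proof of Theorem B

Frobenius reciprocity gives $\operatorname{rk}_{\rm as}\rho\le\operatorname{rk}_{\rm par}\rho$. Write $V^{(m)}=(A\oplus A^*)\perp V$ with $\dim A=m$.

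**The inequality $\operatorname{rk}_\Theta\rho\le\operatorname{rk}_{\rm as}\rho$.** By (W3), the restriction of $\omega_W^{V^{(m)}}$ to $G$ is a multiple of $\omega_W^V$. So for $\rho'\in\operatorname{Irr}G(V^{(m)})$,
$$\rho\subseteq\rho'|_G\quad\Longrightarrow\quad\operatorname{rk}_\Theta\rho\le\operatorname{rk}_\Theta\rho'.\tag{1}$$
If $\operatorname{rk}_U\rho'\le k$ and $m\ge k+2$, Theorem A gives $\operatorname{rk}_\Theta\rho'\le k$. The inequality follows.

**The inequality $\operatorname{rk}_{\rm par}\rho\le\operatorname{rk}_\Theta\rho$.** Suppose $\rho\subseteq\chi\otimes\omega_W^V$, and extend $\chi$ to $G(V^{(m)})$. Consider the summand of $\chi\otimes\omega_W^{V^{(m)}}$ indexed by the zero map $A\to W$. On it, $N_A$ acts trivially, $G$ acts as $\chi\otimes\omega_W^V$, and $\mathrm{GL}(A)$ acts by the character
$$\lambda(\det a)=\chi(a)\,\nu(\det a)^{\dim W}.\tag{2}$$
By Frobenius reciprocity, $I_m(\rho,\lambda)$ and $\chi\otimes\omega_W^{V^{(m)}}$ have a common constituent. By (W2), its $U$-rank is at most $\dim W$. ∎

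**Pan's normalization.** Suppose that we require $\lambda=1$ but allow $\rho$ to be twisted first. The lower bound by $\operatorname{rk}_\Theta\rho$ is unaffected. For the upper bound, twist $\rho$ so that $\chi=1$. Then (2) gives $\lambda=1$ whenever $\dim W$ is even. In the unitary case with $\dim W$ odd, twist so that $\chi=\det^{(q+1)/2}$. This restricts to $\nu\circ\det$ on $\mathrm{GL}(A)$, so again $\lambda=1$. Thus (P2) holds with this normalization unless $G$ is symplectic and $k=\operatorname{rk}_\Theta\rho$ is odd.

In that remaining case it fails. Suppose that $m\ge k+2$ and that $I_m(\rho,1)$ has a constituent of $U$-rank at most $k$. By Theorem A and (1), this constituent occurs in some $\omega_W^{V^{(m)}}$ with $\dim W=k$. It contains a nonzero vector fixed by a Borel subgroup of $\mathrm{GL}(A)$. Choose $t:A\to W$ at which this vector has a nonzero component. Since $\ker t\ne0$, the Borel subgroup contains an element $a$ with $ta=t$ and nonsquare determinant, namely a suitable dilation along a vector of $\ker t$. Now (W3) forces $k$ to be even.

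## 6. Complement: Pan's formula in Lusztig's parameters

Nothing above depends on this section.

Let $G^\circ$ be $\mathrm{SO}(V)$ in the orthogonal case and $G$ otherwise. Let $G^*$ be its dual group, and let $D$ be the dimension of the natural module of $G^*$. Jordan decomposition attaches to a constituent of $\rho|_{G^\circ}$ a semisimple element $s\in G^*$ and a unipotent character $u$ of its connected centralizer, up to conjugacy.

Let $\mu=\{\zeta\in E:\zeta^{q+1}=1\}$ in the unitary case, and $\mu=\{\pm1\}$ otherwise. For $\zeta\in\mu$, let $u_\zeta$ be the component of $u$ on the factor acting on $\ker(s-\zeta)$. Following Pan, we transfer $u_\zeta$ to $\mathrm{Sp}_{2r}$ if this factor is $\mathrm{SO}_{2r+1}$. If the factor is $\mathrm{SO}_{2r}^\pm$, we replace $u_\zeta$ by an irreducible character of $\mathrm O_{2r}^\pm$ above it. Pan's three formulas then read as one.

**Theorem C.** $\displaystyle\operatorname{rk}_\Theta\rho=\min_{\zeta\in\mu}\bigl(\operatorname{rank}(s-\zeta)+\operatorname{rk}_\Theta u_\zeta\bigr).$

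We use two published facts.

* **(J)** For classical groups with connected centre, the character with Jordan parameters $(s,u)$ has degree $u(1)$ times the $p'$-part of the index of the centralizer of $s$. Moreover, Jordan decomposition commutes with parabolic induction [FS; GM, §§2.6, 4.7].
* **(D)** $\operatorname{rk}_\Theta\rho\le D$. This follows from Burnside's bound on tensor powers in terms of the number of character values. For symplectic and orthogonal groups see [GLT2, Lemma 3.4]. For unitary groups apply [GLT1, Lemma 2.2] to the Weil character $(-1)^D(-q)^{\dim\ker(g-1)}$.

*Proof.* Let $\lambda_\zeta$ be the character of $E^\times$ dual to $\zeta$. These are the characters of order dividing $|\mu|$, so they include every $\lambda$ in (2). Put
$$\gamma_\zeta(\rho)=\liminf_{m\to\infty}\frac1m\log_Q\min\{\dim\rho':\rho'\text{ is a constituent of }I_m(\rho,\lambda_\zeta)\}.$$

Let $k=\operatorname{rk}_\Theta\rho$. The constituent constructed in §5 has dimension at most $\dim\omega_W^{V^{(m)}}=Q^{km+O(1)}$. Conversely, for large $m$, every constituent has $U$-rank at least $k$, by (1) and Theorem A. It therefore contains a nondegenerate character of some $Z_B$ with $\dim B=k$. By (W2), its dimension is at least $Q^{km+O(1)}$. Hence
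$$\operatorname{rk}_\Theta\rho=\min_{\zeta\in\mu}\gamma_\zeta(\rho).\tag{3}$$

Passing from $G$ to $G^\circ$, and then to the connected conformal group where needed, changes the degrees of constituents by bounded factors. So we may compute $\gamma_\zeta$ using (J).

The semisimple parameter of $I_m(\rho,\lambda_\zeta)$ is $s\oplus\zeta 1_{2m}$. Only the $\zeta$-factor of its centralizer grows with $m$, and on that factor the induced character is $I_m(u_\zeta,1)$. Up to bounded factors, the $p'$-part of the group order is $q^{r^2+r}$ for $\mathrm{Sp}_{2r}$ and $\mathrm{SO}_{2r+1}$, is $q^{r^2}$ for $\mathrm{SO}^\pm_{2r}$, and is $q^{r(r+1)/2}$ for $\mathrm U_r$. In every case the $p'$-part of the index of the centralizer is therefore $Q^{m\operatorname{rank}(s-\zeta)+O(1)}$. Thus
$$\gamma_\zeta(\rho)=\operatorname{rank}(s-\zeta)+\gamma_1(u_\zeta).\tag{4}$$

Apply (3) and (4) to the unipotent character $u_\zeta$ itself. They give $\operatorname{rk}_\Theta u_\zeta=\min(\gamma_1(u_\zeta),D_\zeta)$, where $D_\zeta\ge\dim\ker(s-\zeta)$ is the value of $D$ for its group. The right side of Theorem C is therefore
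$$\min_{\zeta\in\mu}\ \min\bigl(\gamma_\zeta(\rho),\ \operatorname{rank}(s-\zeta)+D_\zeta\bigr).$$
Each second entry is at least $D$. By (D) and (3), the minimum is $\operatorname{rk}_\Theta\rho$. ∎
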